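\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sol}{\F_{\mathrm{Sol}}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Hyp}[Thm]{Hypothesis}

\title[Centers and reduced fusion systems]{Reduced fusion systems over $2$-groups isoclinic to groups of small order}
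\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite $2$-group $S$, set $\mu(S)=|S/Z(S)|\cdot|\Omega_1(Z(S)\cap[S,S])|$. We show that if $\mu(S)\le2^{10}$, then a reduced, indecomposable fusion system over $S$ comes from a finite simple group or is the smallest Benson--Solomon system. If $\mu(S)\le2^9$, then $S$ supports no exotic fusion system. These statements were known with $|S|$ in place of $\mu(S)$. The extension rests on a theorem valid for $2$-groups of every order: if $S$ supports an exotic simple fusion system, then $Z(S)$ is elementary abelian and lies in $[S,S]$.
\end{abstract}

\maketitle

A \emph{saturated fusion system} over a finite $2$-group $S$ is a category of monomorphisms between subgroups of $S$ which obeys axioms abstracted from the Sylow theorems. It is \emph{realizable} if it comes from conjugation in a finite group with Sylow $2$-subgroup $S$, and \emph{exotic} if not. The only exotic simple systems known at the prime $2$ are the Benson--Solomon systems $\Sol(q)$ \cite{LO}, and Solomon has conjectured that there are no others.

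A saturated system $\F$ is \emph{reduced} if $O_2(\F)=1$ and $O^2(\F)=O^{2'}(\F)=\F$, and \emph{indecomposable} if it is not a proper direct product. It is \emph{tame} if it is realized by a group $G$ for which $\Out(G)$ maps split surjectively onto the outer automorphism group of the linking system. Andersen, Oliver and Ventura \cite{AOV} proved that a reduced, indecomposable system over a nontrivial group of order at most $2^9$ comes from a finite simple group and is tame. Burrell, Gautam, Lynd and van Beek \cite{BGLB} have extended the classification to order $2^{10}$, where $\Sol(3)$ is the only exception. Both proofs run through a list of groups by computer. Here we replace the order of $S$ by the invariant
\[ \mu(S)=|S/Z(S)|\cdot|\Omega_1(Z(S)\cap[S,S])| \le |S|. \]

\begin{Th}\label{ThA}
Let $S$ be a nontrivial finite $2$-group with $\mu(S)\le2^{10}$, and let $\F$ be a reduced, indecomposable fusion system over $S$. Then either $\F\cong\Sol(3)$, or $\F$ is tame and is realized by a finite simple group.
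\end{Th}

\begin{Th}\label{ThB}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$. If $\mu(S)\le2^9$, then $\F$ is realizable. If $\mu(S)=2^{10}$, then $\F$ is realizable or has a component $\C$ with $\C/Z(\C)\cong\Sol(3)$.
\end{Th}

These are proved in Section \ref{s:small}. Since $\mu(S)$ depends only on the isoclinism class of $S$, they apply to every $2$-group isoclinic to one of order at most $2^{10}$. This includes all direct and central products of such a group with an abelian $2$-group. They also apply whenever $Z(S)$ is cyclic of index at most $2^9$. Thus $S$ may be arbitrarily large.

Most of the paper is devoted to the following result, in which nothing is assumed to be small. It confirms Solomon's conjecture for every $2$-group $S$ whose center is not an elementary abelian subgroup of $[S,S]$.

\begin{Th}\label{ThC}
Let $\F$ be a simple fusion system over a finite $2$-group $S$ with $|S|>2$.
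\begin{enuma}
\item If $Z(S)$ is not elementary abelian, then $\F$ is the fusion system of a finite simple group of Lie type in odd characteristic.
\item In all cases, $\Omega_1(Z(S))\le[S,S]$. In particular, $S$ has no nontrivial abelian direct factor.
\end{enuma}
\end{Th}

\begin{proof} See Theorems \ref{t:four} and \ref{t:stem}. \end{proof}

Case (a) does occur, for instance for $PSL_3(5)$, where $S\cong C_4\wr C_2$. We do not prove Solomon's conjecture in general. For groups of order $2^{11}$ or more whose center is an elementary abelian subgroup of the commutator subgroup, our results leave it open.

The closest earlier results on the center are the following. Lynd and Park \cite{LP} bounded the exponent of $Z(S)$ in terms of the nilpotence class of $S$ when $O_2(\F)=1$. Theorem \ref{ThC}(b) follows from transfer when $\Aut_\F(S)$ is a $2$-group \cite[Corollary I.8.5]{AKO}. In \cite[\S\,3]{AOV}, Green correspondence is used to exclude reduced systems over $S_0\times A$, for $A\ne1$ abelian and certain groups $S_0$. We borrow that idea.

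Both parts of Theorem \ref{ThC} start from an abelian subgroup of the center of a Thompson subgroup. In Section \ref{s:wc} we study the essential subgroups which do not contain it, by arguments in the style of Goldschmidt \cite{Gd} and Timmesfeld \cite{Ti}. In Section \ref{s:four}, a central element of order $4$ leads to a quaternion subgroup which is strongly closed in the centralizer of its involution, and Aschbacher's classification \cite{A2} then identifies $\F$. The good behavior of squares of central elements under quadratic action goes back to Glauberman \cite{Gl} (see also \cite{GS}), and the way we build the quaternion subgroup resembles arguments of Oliver \cite{O}. In Section \ref{s:stem}, a central involution outside $[S,S]$ leads to a proper normal subsystem, by a descent along Thompson subgroups modeled on that of Chermak \cite{Ch}. Lemmas on groups and modules are proved in an appendix. We make no computer calculations, but Theorems \ref{ThA} and \ref{ThB} depend on those of \cite{AOV,BGLB}, and on the classification of finite simple groups.

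Homomorphisms of groups act on the right, $c_g$ is the map $x\mapsto x^g=g^{-1}xg$, and $[x,g]=x^{-1}x^g$. A morphism \emph{normalizes} $Y$ if its source contains $Y$ and it maps $Y$ onto itself. For a $2$-group $P$, the Frattini subgroup $\Phi(P)$ is generated by the squares. We use without comment that if $E,P\le S$, $E$ normalizes $P$, and $P\nleq E$, then $N_P(E)\nleq E$. A transvection $t$ of an $\FF_2$-space $Y$ has \emph{center} $[Y,t]$ and \emph{axis} $C_Y(t)$.

\section{Preliminaries on fusion systems}\label{s:background}

Throughout, $\F$ is a saturated fusion system over a finite $2$-group $S$. Our terminology is that of \cite{AKO}. We freely use the extension axiom, and the fact that $P\le S$ can be carried to any fully normalized conjugate by a morphism defined on $N_S(P)$ \cite[Lemma I.2.6(c)]{AKO}.

\subsection{Essential subgroups}

By Alperin's theorem \cite[Theorem I.3.5]{AKO}, every morphism is a composite of restrictions of automorphisms of $S$ and of essential subgroups. One essential subgroup from each $\F$-conjugacy class suffices. A subgroup normalized by $\Aut_\F(P)$ for $P=S$ and for all essential $P$ is normal in $\F$ \cite[Proposition I.4.5]{AKO}.

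\begin{Prop}\label{p:model}
Let $E$ be $\F$-essential. There is a finite group $H$, the \emph{model} of $E$, which has Sylow $2$-subgroup $N_S(E)$ and fusion system $N_\F(E)$, and satisfies $C_H(E)\le E=O_2(H)$. Let $H_E$ be generated by the $h\in H$ such that $c_h|_E$ extends in $\F$ to a larger subgroup. Then $N_S(E)\le H_E<H$, and the following hold.
\begin{enuma}
\item Let $H_E\le H_0<H$, and let $a,b\in H_0$ have order $2$ modulo $E$. If $h\in H\sm H_0$, then $\gen{a,b^h}$ contains an element $\rho\notin H_0$ of odd order which is inverted by $a$ modulo $E$.
\item If $L\nsg H$ and $L\cap N_S(E)\nleq E$, then $H=LH_E$.
\end{enuma}
\end{Prop}

\begin{proof} The model exists by \cite[Theorem III.5.10]{AKO}, and $H_E/E$ is strongly $2$-embedded in $H/E$ by \cite[Proposition I.3.3(b)]{AKO}. Hence so is $H_0/E$. It follows that $b^h\notin H_0$ and that $ab^h$ has odd order modulo $E$, which gives (a). Point (b) is the Frattini argument. \end{proof}

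\begin{Lem}\label{l:frattini}
Let $T$ be strongly closed in $\F$, and let $Q\le T$. Every morphism with source $Q$ is a composite of restrictions of elements of $\Aut_\F(T)$, and of $\Aut_\F(P)$-conjugates of elements of $\Aut_T(P)$ for subgroups $P\le T$.
\end{Lem}

\begin{proof} Use downward induction on $|Q|$, and assume $Q<T$. Morphisms which extend to $N_T(Q)>Q$ are covered by induction. So it suffices to treat $\Aut_\F(Q)$ for $Q$ fully normalized. Let $L$ be the normal closure of $\Aut_T(Q)$ in this group. Then $\Aut_\F(Q)$ is the product of $L$ with the normalizer of $L\cap\Aut_S(Q)$, and the elements of that normalizer extend to $N_T(Q)$. \end{proof}

\subsection{Simple fusion systems}

A simple system with $|S|>2$ is reduced and indecomposable. In particular, its focal subgroup $\foc(\F)$ is $S$.

\begin{Lem}\label{l:transfer}
Assume $\foc(\F)=S$. Then $[S,S]$ contains $Z(\F)$, and also every involution in $Z(S)$ fixed by $\Aut_\F(S)$.
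\end{Lem}

\begin{proof} By \cite[Proposition I.8.4]{AKO}, there is a transfer homomorphism $S\to S/[S,S]$ with kernel $\foc(\F)$. It sends $g\in Z(S)$ to the class of
\[ \prod_{\alpha\in\Out_\F(S)}g^\alpha\cdot\prod_i\bigl(g^{|S:P_i|}\bigr)^{\varphi_i} \]
for certain $P_i<S$ and $\varphi_i\in\Hom_\F(P_i,S)$. For the elements in question, this is an odd power of $g$. \end{proof}

A \emph{quaternion fusion packet} (see \cite{A2} or \cite[\S\,5]{HL}) is a pair $(\F,\Omega)$, where $\Omega$ is an $\F$-invariant set of generalized quaternion subgroups of $S$, all of the same order, such that the following hold for $K,L\in\Omega$. Here $z(K)$ is the involution in $K$.
\begin{enumerate}[\rm(i)]
\item If $K\ne L$, then $|K\cap L|\le2$.
\item If $v\in L\sm Z(L)$, then $v^\F\cap C_S(z(K))\subseteq N_S(K)$.
\item If $z(K)=z(L)=z$, then each $C_\F(z)$-conjugate of an element of $K$ lies in $L$ or centralizes $L$.
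\end{enumerate}
We need the case of Aschbacher's classification in which $\F$ is simple.

\begin{Thm}[{\cite[Theorem 1]{A2}}]\label{t:qfp}
Let $(\F,\Omega)$ be a quaternion fusion packet, where $\F$ is simple and $\Omega$ is a single $\F$-conjugacy class. Then $\F$ is the fusion system of a simple group of Lie type in odd characteristic, or of $M_{12}$, $Sp_6(2)$ or $\Omega_8^+(2)$.
\end{Thm}

\begin{Cor}\label{c:qfp}
Let $\F$ be simple, and let $K\le S$ be generalized quaternion. Assume that $z=z(K)$ is fully centralized, and that $K$ is strongly closed in $C_\F(z)$. Then the conclusion of Theorem \ref{t:qfp} holds.
\end{Cor}

\begin{proof} Let $K_1\in K^\F$, set $z_1=z(K_1)$, and choose $\alpha\in\Hom_\F(C_S(z_1),S)$ with $z_1^\alpha=z$. Then $K_1^\alpha$ is $C_\F(z)$-conjugate to $K$, so $K_1^\alpha=K$. Hence $K_1$ is the only member of $K^\F$ containing $z_1$, and it is strongly closed in $C_\F(z_1)$. So (i)--(iii) hold for $\Omega=K^\F$. \end{proof}

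\section{Abelian subgroups with weakly closed centralizer}\label{s:wc}

In this section we assume the following.

\begin{Hyp}\label{h:A}
The subgroup $A\nsg S$ is abelian of exponent at most $4$, its centralizer $T=C_S(A)$ is weakly closed in $\F$, and $\Aut_\F(T)$ normalizes $A$.
\end{Hyp}

Thus a morphism whose source contains $T$ normalizes $T$ and $A$. For fully centralized $X\le A$, we write $\F_X=C_\F(X)$. This is a saturated system over $S_X=C_S(X)\ge T$, and $\F_1=\F$.

\begin{Lem}\label{l:rho}
Let $X\le A$ be fully centralized, and let $E$ be an $\F_X$-essential subgroup with $A\nleq E$. Let $H$ be its model, let $H_E\le H_0<H$, and set $U=A\cap E$. Then there are $b\in N_A(E)\sm E$, and $\rho\in H\sm H_0$ of odd order, such that $R=UU^\rho$ and $D=U\cap U^\rho$ satisfy the following.
\begin{enuma}
\item $\rho\in\gen{b,b^\rho}R$, $\rho$ normalizes $R$ and centralizes $D$, and $X\le D\le Z(R)$.
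\item $R/D=U/D\times U^\rho/D$ is elementary abelian and nontrivial.
\item $[a,t]\notin D$ for all $a\in N_A(E)\sm E$ and $t\in R\sm U$. In particular, $R\cap T=U$.
\end{enuma}
\end{Lem}

\begin{proof} Consider the pairs $(b,\rho)$ such that $b\in N_A(E)\sm E$, $b^2\in E$, and $\rho\in H\sm H_0$ has odd order and is inverted by $b$ modulo $E$. They exist by Proposition \ref{p:model}(a).

Take any such pair, and set $L=\gen{b,b^\rho}$. The subgroups $U$ and $U^\rho$ are abelian and normal in $E$, with $[E,b]\le U$ and $[E,b^\rho]\le U^\rho$. So $L$ normalizes $R$, $E$ normalizes $LR$, and $LR$ centralizes $D$ and $E/R$. Since $\rho\in LE$ has odd order, $\rho\in LR$. This gives (a). Also $R\ne D$, since $\rho$ does not centralize $E$.

The group $R/D$ is abelian. If $t\in U^\rho$ and $[b,t]\in D$, then $LR$ centralizes $tD$, so $t\in t^{\rho^{-1}}D\subseteq U$. Thus
\begin{equation}\label{e:fix} C_{R/D}(b)=U/D. \end{equation}
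For $t\in U^\rho$ we have $[t^2,b]\equiv[t,b]^2=[t,b^2]\equiv1$ modulo $D$. So $t^2\in D$, and (b) holds.

Now choose the pair with $|D|$ maximal. Since $a\mapsto[a,t]$ is an endomorphism of $A$, we may assume in (c) that $a^2\in E$. By Proposition \ref{p:model}(a), there is a pair $(a,\sigma)$ with $\sigma\in\gen{a,b^\rho}$. Then $\sigma$ normalizes $R$ and centralizes $D$, so $UU^\sigma\le R$ and $U\cap U^\sigma\ge D$. By maximality both are equalities. So (c) is \eqref{e:fix} for the pair $(a,\sigma)$. \end{proof}

In this situation, each $t\in R$ has $t^2\in A$. So for $a\in A$, $t$ centralizes $aa^t$ and inverts $[a,t]$. Since $a^4=1$, we have $[a,t]^2=(aa^t)^2$, and therefore
\begin{equation}\label{e:aat} aa^t\in U\quad\Longrightarrow\quad [[a,t],t]=[a,t]^{-2}\in D. \end{equation}

\begin{Lem}\label{l:squares}
The following hold in the situation of Lemma \ref{l:rho}.
\begin{enuma}
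\item If $t\in R\sm U$ and $[E,t]\le D$, then $U=\{a\in A\mid[a,t]\in D\}$.
\item $\Phi(A)\le E$.
\item $R$ centralizes $\Phi(E\cap T)$.
\end{enuma}
\end{Lem}

\begin{proof} \textbf{(a)} The homomorphism $a\mapsto[a,t]D$ from $A$ to $A/D$ commutes with the action of $E$. So its kernel is normalized by $E$. The kernel contains $U$, and lies in $E$ by Lemma \ref{l:rho}(c).

\textbf{(b)} An element $t$ as in (a) exists, since $1\ne U^\rho/D\nsg E/D$. The subgroup $[A,t]D$ is normalized by $E$. If it is not contained in $E$, then $[a,t]\in N_A(E)\sm E$ for some $a\in A$. But $aa^t\in U$ by (a), so \eqref{e:aat} contradicts Lemma \ref{l:rho}(c). Thus $[A,t]\le U$. Then $[a^2,t]=[a,t]^2\in D$ for all $a\in A$, and $a^2\in U$ by (a).

\textbf{(c)} Let $s\in E\cap T$ and $t\in U^\rho$. Then $[s,t]\in T\cap U^\rho=D$ commutes with $s$ and $t$. So $[s^2,t]=[s,t^2]=1$. \end{proof}

Call $X\le A$ \emph{unstable} if there are $X\le A_1\le A$ and $\varphi\in\Hom_\F(A_1,S)$ with $X^\varphi\le A$ and $A_1^\varphi\nleq T$. The subgroup $D$ in Lemma \ref{l:rho} is unstable.

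\begin{Lem}\label{l:TI}
Assume that $A$ has unstable subgroups. Among those of largest order, there is a fully centralized $X$ such that $T$ is not strongly closed in $\F_X$. For this $X$, in the situation of Lemma \ref{l:rho}, we have $D=X$, $[A,R]\le U$, and
\begin{equation}\label{e:TI} [a,t]\notin X\quad\text{for all $a\in A\sm U$ and $t\in R\sm U$.} \end{equation}
\end{Lem}

\begin{proof} Let $X_1$ be unstable of largest order, with $A_1$ and $\varphi$ as in the definition. Choose $\alpha\in\Hom_\F(C_S(X_1),S)$ with $X=X_1^\alpha$ fully centralized. Extend $\varphi^{-1}\alpha\colon X_1^\varphi\to X$ to a morphism $\beta$ on $C_S(X_1^\varphi)\ge TA_1^\varphi$. Both $\alpha$ and $\beta$ normalize $T$ and $A$. So $\alpha^{-1}\varphi\beta$ is the identity on $X$, and sends $A_1^\alpha\le A$ outside $T$. This proves the first statement. By maximality, $D=X$.

Set $B=N_A(R)=\{a\in A\mid[a,R]\le U\}$. We first prove \eqref{e:TI} for $a\in B$. Suppose $[a,t]\in X$, where we may assume that $t=u^\rho$ with $u\in U\sm X$. The automorphism $\psi=c_\rho c_ac_\rho^{-1}$ of $R$ lies in $\F$ and normalizes $X\gen{u}$. By the maximality of $|X|$, we get $U^\psi\le T\cap R=U$. So $a$ normalizes $U^\rho$, and $[a,U^\rho]\le A\cap U^\rho=X$. Thus $a\in C_A(R/X)$. This subgroup is normalized by $E$, so it lies in $E$ by Lemma \ref{l:rho}(c). Hence $a\in U$.

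It remains to show that $B=A$. If not, choose $a\in A\sm B$ with $a^2\in B$ and $[a,R]\le B$, and then $t\in R$ with $[a,t]\notin U$. Then $aa^t=a^2[a,t]\in C_B(t)\le U$. So $[[a,t],t]\in X$ by \eqref{e:aat}, contrary to the previous paragraph. \end{proof}

\section{Fusion systems over $2$-groups with a central element of order $4$}\label{s:four}

In this section, $J(P)$ is generated by the abelian subgroups of $P$ of largest order. Set $Z=\Omega_2(Z(S))$, and
\[ Y=\gen{\Phi(Z)^{\Aut_\F(J(S))}},\qquad T=C_S(Y),\qquad A=\gen{Z^{\Aut_\F(T)}}. \]
Let $\mathcal Y$ be the set of $\Aut_\F(A)$-conjugates of elements of $\Phi(Z)$.

\begin{Lem}\label{l:AY}
\begin{enuma}
\item Hypothesis \ref{h:A} holds, and $Y=\Phi(A)=\gen{\mathcal Y}$.
\item Restriction maps $\Aut_\F(A)$ onto $\Aut_\F(Y)$ with kernel of odd order, and $O_2(\Aut_\F(Y))=1$.
\item If $t\in S$ centralizes $y\in\mathcal Y$, then $y=a^2$ for some $a\in C_A(t)$.
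\end{enuma}
\end{Lem}

\begin{proof} Since $Y\le Z(J(S))$, we have $J(S)\le T$. A morphism defined on $T$ therefore normalizes $J(S)$, $Y$ and $T$. Every element of $\Aut_\F(Y)$ extends to $T$, so $\Phi(A)=Y$. Since $A\le Z(T)$, we get $C_S(A)=T$, and (a) follows.

The Sylow $2$-subgroup $S/T$ of $G=\Aut_\F(A)$ acts faithfully on $Y$. Also, $Y$ is generated by elements each of which is fixed by some Sylow $2$-subgroup. This gives (b).

In (c), $y$ has a square root in $A$ fixed by some $P\in\Syl_2(G)$. Then $P\in\Syl_2(C_G(y))$. After conjugating in $C_G(y)$, we may assume that $c_t\in P$. \end{proof}

\begin{Lem}\label{l:Yfixed}
Every morphism whose source contains $A$ normalizes $Y$.
\end{Lem}

\begin{proof} Let $\mathcal A$ be the set of $P\le S$ with $Y\le\Phi(P\cap T)$. It is closed under overgroups, and under taking images by morphisms which normalize $Y$. We prove the statement for all sources in $\mathcal A$. Call $V\le S$ \emph{bad} if it is abelian of exponent at most $4$, $Y\le\Phi(V)$, and $\Aut_\F(V)$ does not normalize $Y$.

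Suppose that a morphism with source $P_0\in\mathcal A$ does not normalize $Y$. Since $\Aut_\F(S)$ normalizes $Y$, Alperin's theorem gives an essential $E\in\mathcal A$, with $|E|\ge|P_0|$, such that $\Aut_\F(E)$ does not normalize $Y$. We have $A\le E$: otherwise the subgroup $R\nleq T$ of Lemma \ref{l:rho} would centralize $Y$, by Lemma \ref{l:squares}(c). So $A\le Z(J(E))$ by Lemma \ref{l:rigid}. Thus $\Omega_2(Z(J(E)))$ is bad, and its normalizer in $S$ has order greater than $|P_0|$.

Now choose a bad $V$ with $N=N_S(V)$ of largest order. Then $V\le T$ and $N\in\mathcal A$. By the previous paragraph, all morphisms defined on $N$ normalize $Y$. So we may assume that $V$ is fully normalized. Set
\[ Y_1=\gen{Y^{\Aut_\F(V)}},\qquad P=C_N(Y_1),\qquad V_1=\Omega_2(Z(P)). \]
Then $A\le C_S(V)\le P\le T$, so $A\le V_1$. By the Frattini argument and the extension axiom, each automorphism of $Y_1$ induced by $\Aut_\F(V)$ extends to an element of $\Aut_\F(P)$. Hence $\Aut_\F(P)$ does not normalize $Y$, and $Y_1\le\Phi(V_1)$.

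It follows that $C_N(\Phi(V_1))=P=C_N(V_1)$, so $J(N)=J(P)$ by Lemma \ref{l:rigid}. Therefore $\Omega_2(Z(J(N)))\ge V_1$ is bad. It is normalized by $N_S(N)$, so $N=S$. But then $\Aut_\F(P)$ normalizes $J(S)$ and hence $Y$, a contradiction. \end{proof}

We next find an element which acts on $A$ as a reflection.

\begin{Prop}\label{p:reflection}
Assume that $Y$ is not normal in $\F$. Then $A$ has unstable subgroups, and the subgroup $X$ in Lemma \ref{l:TI} can be chosen so that the following hold, for some $r\in XY$ of order $4$.
\begin{enuma}
\item Some $\F_X$-essential subgroup does not contain $A$.
\item $|S_X:T|=2$. Each $v\in S_X\sm T$ satisfies $C_A(v)=X$ and $[A,v]=\gen{r}$.
\item The involution $z=r^2$ is fully centralized in $\F$.
\end{enuma}
\end{Prop}

\begin{proof} By Lemma \ref{l:Yfixed}, some $\F$-essential subgroup does not contain $A$. So unstable subgroups exist; take $X$ as in Lemma \ref{l:TI}. Since $T=C_S(Y)$ is not strongly closed in $\F_X$, Lemma \ref{l:Yfixed} also gives (a). Let $U$, $\rho$ and $R$ be as in Lemma \ref{l:rho}. Then $Y\le U$ by Lemma \ref{l:squares}(b), and $Y\nleq X$ since $R\nleq T$.

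Let $y\in\mathcal Y\sm X$. If $t\in R\sm U$ centralized $y$, then by Lemma \ref{l:AY}(c) and \eqref{e:TI}, $y$ would be the square of an element of $U$, and so would lie in $X$. Thus $C_R(y)=U$. For $v=y^\rho$ this gives $C_R(v)=U^\rho$, and so $C_A(v)=C_U(v)=X$. Since $v$ centralizes each $aa^v$, it inverts $A/X$.

If also $y_1\in\mathcal Y\sm X$, then $(yy_1)^\rho$ centralizes $A/X$, and so $yy_1\in X$ by \eqref{e:TI}. Hence $|Y:X\cap Y|=2$, and the elements of $S_X\sm T$ act on $Y$ as transvections with axis $X\cap Y$.

Suppose $s\in S_X\sm T\gen{v}$. By Lemmas \ref{l:transv} and \ref{l:AY}(b), $c_s$ and $c_{sv}$ are conjugate to $c_v$ in $\Aut_\F(A)$. So they are involutions with fixed subgroup $X$, and both invert $A/X$. Then $v$ centralizes $A/X$, contrary to \eqref{e:TI}. Thus $|S_X:T|=2$.

Since $R\le S_X$, we now have $|U:X|=|R:U|=2$. Also $\Omega_1(A/X)=C_{A/X}(v)=U/X$. So $[A,v]\cong A/X$ is cyclic of order $4$, and it lies in $U=XY$. This proves (b).

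Finally, choose $\alpha\in\Hom_\F(C_S(z),S)$ with $z^\alpha$ fully centralized. Since $S_X\le C_S(z)$, it normalizes $T$ and $A$ and induces an isomorphism $\F_X\cong\F_{X^\alpha}$. Replacing $X$ by $X^\alpha$ gives (c). \end{proof}

Until Theorem \ref{t:four}, we keep the hypothesis and notation of Proposition \ref{p:reflection}. Each $v\in S_X\sm T$ inverts $r$, and acts on $Y$ as the transvection $\tau$ with center $\gen{z}$ and axis $Y_0=X\cap Y$.

\begin{Lem}\label{l:unique}
No transvection in $\Aut_\F(Y)$ other than $\tau$ has center $\gen{z}$ or axis $Y_0$. Hence
\[ S_X=C_S(Y_0)=\{s\in S\mid[Y,s]\le\gen{z}\}, \]
and $C_S(z)$ normalizes $S_X$, $X$ and $\gen{r}$.
\end{Lem}

\begin{proof} Suppose there is another. By Lemmas \ref{l:transv} and \ref{l:AY}(b), $\Aut_\F(A)$ has a four-subgroup whose involutions $t_1,t_2,t_3$ are all conjugate to $c_v$, and act on $Y$ with a common axis or a common center. Each $t_i$ inverts $[A,t_i]=\gen{r_i}\cong C_4$.

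If the axis is common, then the centers $\gen{r_i^2}$ are distinct. So $[r_1,t_j]\in\gen{r_1}\cap\gen{r_j}=1$ for $j=2,3$. Then $t_1=t_2t_3$ centralizes $r_1$, which is false.

If the center is common, write $[a,t_i]=r_i^{f_i(a)}$ with $f_i\colon A\to\mathbb Z/4$. The axes are distinct, so $f_1$ and $f_2$ are independent modulo $2$, and $(f_1,f_2)$ maps $A$ onto $(\mathbb Z/4)^2$. Hence $r_1,r_2\in[A,t_3]$. Then all three $t_i$ invert $r_1$, which is again impossible.

The remaining claims follow, since $X=C_A(S_X)$ and $\gen{r}=[A,S_X]$. \end{proof}

Call $Q\le S_X$ a \emph{root subgroup} if $r\in Q\cong Q_8$ and $3$ divides $|\Aut_{\F_X}(Q)|$. By Lemma \ref{l:unique}, $C_S(z)$ permutes the root subgroups.

\begin{Lem}\label{l:root}
Suppose that Lemma \ref{l:rho}, applied in the centralizer of any fully centralized subgroup of $A$, gives $D=X$. Then $r\in U$, and $\gen{r,r^\rho}$ is a root subgroup. In particular, root subgroups exist.
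\end{Lem}

\begin{proof} Since $R\le S_X$, we have $[R,b]\le\gen{r}$. By Lemma \ref{l:rho}(c) this is an equality, so $r\in U\sm D$. Hence $r^\rho\in S_X\sm T$. It inverts $r$ and has square $z$, so $Q=\gen{r,r^\rho}\cong Q_8$. Both $\gen{r}=[R,b]$ and $\gen{r^\rho}=[R,b^\rho]$ are normal in $R$. Thus $\rho\in\gen{b,b^\rho}R$ normalizes $Q$. It moves $\gen{r}$ and centralizes $X$, so $Q$ is a root subgroup. Existence follows from Proposition \ref{p:reflection}(a) and Lemma \ref{l:TI}. \end{proof}

\begin{Lem}\label{l:K}
\begin{enuma}
\item The only $\F_X$-conjugates of $r$ in $T$ are $r^{\pm1}$.
\item For each root subgroup $Q$, some element of $\Aut_\F(QC_T(Q))$ acts on $Q$ with order $3$ and centralizes $C_T(Q)$.
\item The root subgroups generate a generalized quaternion group $K\nsg C_S(z)$.
\end{enuma}
\end{Lem}

\begin{proof} Let $\psi$ be a morphism in $\F_X$ whose source contains $A$. By Lemmas \ref{l:Yfixed} and \ref{l:unique}, it acts on $Y$ as $1$ or $\tau$. So it acts on $XY$ as $1$ or $c_v$, and normalizes $\gen{r}$.

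\textbf{(a)} The normal subgroup $\gen{r}$ of $S_X$ is fully centralized in $\F_X$. So a conjugate $r_1\in T$ is sent to $r$ by a morphism defined on $C_{S_X}(r_1)\ge A$. That morphism normalizes $\gen{r}$, so $r_1\in\gen{r}$.

\textbf{(b)} Note that $A$ normalizes $Q$, and that $C_{S_X}(Q)=C_T(Q)$. By the first paragraph, we may assume that $Q$ is fully normalized in $\F_X$. An automorphism of $Q$ of order $3$ then extends to some $\sigma\in\Aut_\F(QC_T(Q))$. Since $[A,Q]=\gen{r}$, some $a\in A$ induces an outer automorphism on $Q$. As $a$ centralizes $C_T(Q)$, the commutator $[c_a,\sigma]$ has the required properties.

\textbf{(c)} Let $K$ be maximal among the generalized quaternion subgroups of $S_X$ all of whose subgroups isomorphic to $Q_8$ are root subgroups. Then $K\cap T=C_K(r)=\gen{y}$ is cyclic of index $2$. Suppose that some root subgroup is not contained in $K$. Then one such subgroup $Q'$ normalizes $K$. (Otherwise $K$ is generated by the root subgroups in $N=N_{S_X}(K)$, so $N$ is self-normalizing and equals $S_X$.) Fix $v'\in Q'\sm T$. It inverts $r$ and has square $z$, so $y^{v'}\in y^{-1}\gen{z}$. Fix $v\in K\sm T$, and write $v^{v'}=vy^k$.

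If $k$ is even, replace $v$ by $vy^{k/2}$, so that $[v,v']\in\gen{z}$. Then $v'$ induces an inner automorphism on $Q=\gen{r,v}$. So $v'=qc$ with $q\in Q\sm\gen{r}$ and $c\in C_T(Q)$. By (b), $v'$ is $\F_X$-conjugate to $r^{\pm1}c\in T$. It is also conjugate to $r$, since $Q'$ is a root subgroup. By (a), $c\in\gen{r}$. So $v'\in K$, a contradiction.

If $k$ is odd, then $w=vv'$ is inverted by $v$ and satisfies $w^2=y^k$. So $K\gen{v'}=\gen{w,v}$ is generalized quaternion of order $2|K|$. Each of its subgroups isomorphic to $Q_8$ lies in $K$ or is conjugate to $Q'$. This contradicts the maximality of $K$. \end{proof}

\begin{Prop}\label{p:K}
The subgroup $K$ is strongly closed in $\C=C_\F(z)$.
\end{Prop}

\begin{proof} Suppose not. By Alperin's theorem, there is $E$, equal to $C_S(z)$ or $\C$-essential, such that $\Aut_\C(E)$ does not normalize $K_0=K\cap E$. Choose $E$ of largest order.

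\smallskip\noindent\textbf{Case 1: $A\le E$.} By Lemmas \ref{l:Yfixed} and \ref{l:unique}, $\Aut_\C(E)$ normalizes $Y$, $E\cap T$ and $E\cap S_X$.

Suppose first that $K\nleq E$. Then $E$ is essential. Choose $k\in N_K(E)\sm E$ with $k^2\in E$, and in the model of $E$ choose $\rho\ne1$ of odd order inverted by $k$ modulo $E$. Write $K_0\cap T=\gen{x}$. Then $r\in\gen{x}\nsg E$ and $[E,k]\le\gen{x}$. So $\gen{k,k^\rho}E$, which contains $\rho$, normalizes $P=\gen{x}\gen{x}^\rho$ and $\gen{x}\cap\gen{x}^\rho$. The latter contains $z$. Since $k$ and $k^\rho$ centralize $E/P$, so does $\rho$, and hence $\rho$ acts nontrivially on $P$. By Lemma \ref{l:meta}, $P\cong Q_8$. This is impossible, since $P\le T$ and $r\in Z(T)$.

Thus $K\le E$. Let $\varphi\in\Aut_\C(E)$, and set $V=\Omega_2(Z(E\cap T))\ge A$. Then
\[ \gen{r}\le[V,E\cap S_X]=[V,K]\le V\cap K=\gen{r}, \]
so $\varphi$ normalizes $\gen{r}$. Let $Q$ be a root subgroup, and let $\sigma$ be the automorphism in Lemma \ref{l:K}(b). Then $r\in Q^\varphi\le S_X$, and so $X^{\varphi^{-1}}\le C_T(Q)$. Hence $\varphi^{-1}\sigma\varphi$ is defined on $Q^\varphi X$, centralizes $X$, and has order $3$ on $Q^\varphi$. So $Q^\varphi$ is a root subgroup. Therefore $K^\varphi=K$, a contradiction.

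\smallskip\noindent\textbf{Case 2: $A\nleq E$.} Let $H$ be the model of $E$, and set $H_0=N_H(K_0)$. By the choice of $E$, we have $H_E\le H_0<H$. Take $b,\rho,U,R,D$ as in Lemma \ref{l:rho}, applied in $\C$. By Lemma \ref{l:squares}(b), $Y\le E$. Since $[E,r]\le\gen{z}\le Z(H)$, we also have $r\in O_2(H)=E$. For $h\in H$, the subgroup $K_0^h$ is normal in $E$ and has $z$ as its only involution. So $[Y,K_0^h]\le\gen{z}$, and by Lemma \ref{l:unique},
\begin{equation}\label{e:K0} K_0^h\le S_X\quad\text{for all }h\in H. \end{equation}

We claim that $r^\rho\in K_0$. This is clear if $r\in D$, so assume $r\notin D$. Then $t=r^\rho\in S_X\sm T$, and $[E,t]\le\gen{z}\le D$. Since $[A,t]=\gen{r}$, Lemma \ref{l:squares}(a) gives $|A:U|=2$. So $\Phi(U)$ has index at most $2$ in $Y$. It lies in $D$, so it equals $C_Y(t)=Y_0$ and is centralized by $R$. Hence $R\le S_X$ by Lemma \ref{l:unique}, and $|U:D|=|R:U|=2$. Now $D\le C_A(t)=X$, and both have index $4$ in $A$. So $D=X$, and the claim follows from Lemma \ref{l:root}.

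By \eqref{e:K0}, $[K_0,b]\le\gen{r}\le K_0$ and $[K_0,b^\rho]=[K_0^{\rho^{-1}},b]^\rho\le\gen{r^\rho}\le K_0$. So $\rho\in\gen{b,b^\rho}R\le H_0$, a contradiction. \end{proof}

\begin{Thm}\label{t:four}
If $\F$ is simple and $Z(S)$ is not elementary abelian, then $\F$ is the fusion system of a finite simple group of Lie type in odd characteristic.
\end{Thm}

\begin{proof} Here $Y\ne1=O_2(\F)$. So Proposition \ref{p:K} and Corollary \ref{c:qfp} apply. The Sylow $2$-subgroups of $M_{12}$, $Sp_6(2)$ and $\Omega_8^+(2)$ have elementary abelian centers. \end{proof}

\section{Fusion systems over $2$-groups with $\Omega_1(Z(S))\nleq[S,S]$}\label{s:stem}

In this section, $J(P)$ is generated by the elementary abelian subgroups of $P$ of largest order, and $W(P)=\Omega_1(Z(J(P)))$. Every involution in $P$ which centralizes $J(P)$ lies in $W(P)$. If $B\le P$ is elementary abelian of largest order and $V\nsg P$ is elementary abelian, then $|VC_B(V)|\le|B|$, and so
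\begin{equation}\label{e:off} |V:C_V(B)|\le|B:C_B(V)|. \end{equation}
Until Theorem \ref{t:stem}, we assume that $\Omega_1(Z(S))\nleq[S,S]$.

Write $W(S)$ as a direct sum of indecomposable $\FF_2[\Aut_\F(W(S))]$-modules. One summand $M$ contains an element $x\in Z(S)\sm[S,S]$. Set $T=C_S(M)\ge J(S)$. A morphism defined on $T$ normalizes $W(S)$ and $M$, so Hypothesis \ref{h:A} holds with $A=M$. Every element of $\Aut_\F(M)$ extends to $T$, so $M$ is indecomposable for $\Aut_\F(T)$.

\begin{Lem}\label{l:M}
\begin{enuma}
\item The natural map $M\to\Omega_1(T/[T,T])$ has an $S$-equivariant retraction $\pi$.
\item $M$ has trivial source, and has an $S$-invariant basis $\B$ containing $x$.
\item If $M\le P\le S$, then $J(P)\le T$ and $M\le W(P)$.
\end{enuma}
\end{Lem}

\begin{proof} Set $G=\Aut_\F(T)$, $G_0=\Aut_S(T)$ and $V=\Omega_1(T/[T,T])$, and write modules additively. A linear form on $\Omega_1(S/[S,S])$ which is nonzero on $x$ induces a $G_0$-invariant form $\lambda$ on $V$. The $G$-map
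\[ e\colon V\to M,\qquad u\mapsto\sum_{G_0g\in G_0\backslash G}\lambda(u^{g^{-1}})\,x^g, \]
factors through the permutation module on $G_0\backslash G$. Its composite with $M\to V$ has trace $|G:G_0|=1$ in $\FF_2$. So this composite is not nilpotent, and is an automorphism of the indecomposable module $M$. This gives (a), and shows that $M$ has trivial source. Since $\lambda$ splits off $\gen{x}$ as an $S$-summand, (b) follows.

By \eqref{e:off} and Lemma \ref{l:perm}(a,b), each elementary abelian subgroup of $P$ of largest order centralizes $M$. This proves (c). \end{proof}

Our aim is to make all of $\F$ act on $M$. We begin with certain automorphism groups. Let $X\le M$ be fully centralized. For $P\le S_X$, define
\[ V_0=W(P),\qquad N_i=N_{S_X}(V_i),\qquad V_{i+1}=W(N_i)\qquad(i\ge0). \]
Then $N_0\ge N_{S_X}(P)$ and $N_{i+1}\ge N_{S_X}(N_i)$. So $N_i=S_X$ and $V_i=W(S)$ for large $i$. Call $P$ \emph{well placed} if $P$ and all the $V_i$ are fully normalized in $\F_X$. Every subgroup has a well placed conjugate: apply, in turn, morphisms defined on $N_{S_X}(P),N_0,N_1,\dots$\,.

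\begin{Lem}\label{l:local}
Let $P$ be well placed in $\E=\F_X$, with $M\le P$ and $C_{S_X}(P\cap T)\le P$. Then there are homomorphisms $\theta_i\colon\Aut_\E(V_i)\to\Aut(M)$, for $i\ge0$, such that:
\begin{enuma}
\item for large $i$, $\theta_i$ is restriction to $M$;
\item $\theta_i(c_g)=c_g|_M$ for $g\in N_i$;
\item if $V_iJ(N_i)\le Q\le N_i$, and $\varphi\in\Aut_\E(Q)$ normalizes $V_i$, then $\theta_i(\varphi|_{V_i})=\theta_{i+1}(\varphi|_{V_{i+1}})$.
\end{enuma}
\end{Lem}

\begin{proof} By Lemma \ref{l:M}(c), $M\le V_i\le T$ and $J(N_i)\le T$. By downward induction we construct $\theta_i$, together with a homomorphism $j_i\colon M\to V_i$ such that $j_i(m)\equiv m$ modulo $[T,T]$, and such that $j_i$ is $\Aut_\E(V_i)$-equivariant when this group acts on $M$ through $\theta_i$. Such a map is injective by Lemma \ref{l:M}(a). For large $i$, take restriction and inclusion.

Assume that $\theta_{i+1}$ and $j_{i+1}$ are given, and set $M_1=j_{i+1}(M)$. By (b), $M_1$ centralizes $N_{i+1}\cap T\ge P\cap T$, so $M_1\le P$. Now $V_i=W(P_1)$ for a subgroup $P\le P_1\le N_{i+1}$, and $M_1$ centralizes $J(P_1)\le T$. Hence $M_1\le V_i$.

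Set $G=\Aut_\E(V_i)$, and let $\bar J\le\bar N\in\Syl_2(G)$ be the images of $J(N_i)\le N_i$. If $g\in G$ and $\bar J^g\le\bar N$, then $g$ extends to a morphism from $C_{S_X}(V_i)J(N_i)$ to $N_i$. This extension normalizes $J(N_i)$, $V_{i+1}$ and $M_1$. So $\bar J$ is weakly closed in $\bar N$, and $G_1=N_G(\bar J)$ normalizes $M_1$. The map $u\mapsto j_{i+1}(\pi(u))$ is an $\bar N$-equivariant projection of $V_i$ onto $M_1$. Since $|G_1:\bar N|$ is odd, $M_1$ is a direct summand of $V_i$ as a $G_1$-module.

Let $L$ be an indecomposable $G_1$-summand of $M_1$. It has trivial source, since $\bar N$ permutes a basis of $M_1$. Its vertices contain $\bar J$, which acts trivially, and so their normalizers lie in $G_1$. By Theorem \ref{t:BCP}, the Green correspondent $\widehat L$ of $L$ is a $G$-summand of $V_i$. By \eqref{e:off} and Lemma \ref{l:perm}(c), $\bar J$ acts trivially on $\widehat L$. Since $G=\gen{\bar J^G}G_1$ by the Frattini argument, $\widehat L$ remains indecomposable for $G_1$. So it restricts to $L$.

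Thus the action of $G_1$ on $M_1$ extends to $G$. Let $\theta_i$ be this action, transported to $M$ by $j_{i+1}$. Points (b) and (c) concern elements of $G_1$, and hold by construction. Finally, set
\[ j_i(m)=\prod_{G_1g\in G_1\backslash G} j_{i+1}\bigl(m^{\theta_i(g)^{-1}}\bigr)^g. \]
This map is $G$-equivariant. Since $\bar J$ is weakly closed, all its orbits on $G_1\backslash G$ other than $\{G_1\}$ have even length. Since $\theta_i(\bar J)=1$, the factors indexed by one orbit are congruent modulo $[V_i,J(N_i)]\le[T,T]$. So $j_i(m)\equiv j_{i+1}(m)\equiv m$ modulo $[T,T]$. \end{proof}

\begin{Prop}\label{p:sc}
The subgroup $T$ is strongly closed in $\F$.
\end{Prop}

\begin{proof} \textbf{Step 1:} Let $X\le M$ be fully centralized, and assume that all $\F_X$-essential subgroups contain $M$. We show that $T$ is strongly closed in $\F_X$.

If not, there is a well placed essential subgroup $E$ whose model $H$ does not normalize $E\cap T$. Choose $E$ of largest order, so that $H_E$ does normalize $E\cap T$. So does $C_H(J(E))$, since it centralizes $M$. By Proposition \ref{p:model}(b), $C_{S_X}(J(E))\le E$. As $J(E)\le E\cap T$, Lemma \ref{l:local} applies to $E$. But then $E\cap T$ is the intersection of $E$ with the kernel of the homomorphism $h\mapsto\theta_0(c_h|_{V_0})$ on $H$. This is a contradiction.

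\smallskip\noindent\textbf{Step 2:} By Step 1 and Lemma \ref{l:rho}, it suffices to show that $M$ has no unstable subgroup. Suppose it has one, and take $X$ as in Lemma \ref{l:TI}. By Step 1, some $\F_X$-essential subgroup does not contain $M$. Let $U$ and $R$ be as in Lemma \ref{l:rho}.

The elementary abelian group $R/U$ acts faithfully on $M$. Its order is $q=|U/X|$. For $t\in R\sm U$, the map $a\mapsto[a,t]$ embeds $M/U$ in $U/X$, by Lemma \ref{l:TI}. So $|M:X|\le q^2$. Choose $e\in\B\sm U$. By \eqref{e:TI}, $R/U$ acts regularly on the orbit of $e$. Since $[M,R,R,R]\le[X,R]=1$, it follows that $q\le4$.

By Lemma \ref{l:perm}(b), $R$ has a second nontrivial orbit on $\B$. So $|M:C_M(R)|\ge2^q=q^2$. This forces $C_M(R)=X$ and $|M:U|=q$, and all orbits other than that of $e$ have length at most $2$. If $f\in\B$ lies in an orbit of length at most $2$, then $[f,R]\le C_M(R)=X$, so $f\in U$. Hence $q=4$, and $M/U$ is generated by the image of $e$. This contradicts $|M:U|=q$. \end{proof}

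Let $\mathcal H$ be the set of $\F$-centric subgroups of $T$. It contains $T$, and is closed under $\F$-conjugacy by Proposition \ref{p:sc}. We identify a morphism with the isomorphism onto its image.

\begin{Prop}\label{p:theta}
There is a function $\theta$ from the morphisms with source in $\mathcal H$ to $\Aut(M)$ which preserves composition, is unchanged under restriction to members of $\mathcal H$, and sends $\varphi\in\Aut_\F(T)$ to $\varphi|_M$.
\end{Prop}

\begin{proof} We use downward induction on the order of the source. Let $P\in\mathcal H$ be well placed in $\F$, with $P<T$, and assume that $\theta$ is defined for sources of order greater than $|P|$. Since $M\le C_S(P)\le P$, Lemma \ref{l:local} applies with $X=1$. Set $T_i=N_i\cap T$, so that $T_i\ge N_T(P)>P$. We claim that
\begin{equation}\label{e:agree} \theta(\varphi)=\theta_i(\varphi|_{V_i}) \end{equation}
whenever $\varphi$ normalizes $V_i$ and has source $Q\in\mathcal H$, with $Q\le T_i$ and $|Q|>|P|$.

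Apply Lemma \ref{l:frattini} to the strongly closed subgroup $T_i$ of $N_\F(V_i)$. Both sides of \eqref{e:agree} are multiplicative, and both are trivial on conjugation by elements of $T_i$. So we may assume that $\varphi\in\Aut_\F(T_i)$. For large $i$, we have $T_i=T$, and \eqref{e:agree} is Lemma \ref{l:local}(a). In general it follows by downward induction on $i$, from Lemma \ref{l:local}(c) with $Q=T_i$.

For each $P_1\in P^\F$, choose a morphism $\alpha_{P_1}$ on $N_T(P_1)$ which carries $P_1$ to $P$. For an isomorphism $\varphi\colon P_1\to P_2$ between members of $P^\F$, define
\[ \theta(\varphi)=\theta(\alpha_{P_1})\cdot\theta_0\bigl((\alpha_{P_1}^{-1}\varphi\,\alpha_{P_2})|_{V_0}\bigr)\cdot\theta(\alpha_{P_2})^{-1}. \]
This preserves composition. Suppose that $\varphi$ extends to $\tilde\varphi$ on some $Q$ with $P_1<Q\le T$. After restricting, we may assume that $P_1\nsg Q$. Then $\alpha_{P_1}^{-1}\tilde\varphi\,\alpha_{P_2}$ normalizes $P$, and is defined on a subgroup of $N_T(P)$ larger than $P$. By \eqref{e:agree} with $i=0$, we get $\theta(\tilde\varphi)=\theta(\varphi)$. This extends $\theta$ to the class $P^\F$. \end{proof}

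\begin{Thm}\label{t:stem}
If $\F$ is simple and $|S|>2$, then $\Omega_1(Z(S))\le[S,S]$.
\end{Thm}

\begin{proof} Suppose not, and keep the above notation. By Lemma \ref{l:transfer}, $\Aut_\F(S)$ does not fix $x$. So $\theta$ is nontrivial on $\Aut_\F(T)$.

Set $\Delta=\{P\le S\mid P\cap T\in\mathcal H\}$. This is a set of centric subgroups, closed under conjugacy and overgroups. We check that it contains each centric radical subgroup $P$. We may assume that $P\cap T$ is fully normalized. An element of $N_T(P)$ which centralizes $P\cap T$ also centralizes $P/(P\cap T)$. Since $T$ is strongly closed, it induces an element of $O_2(\Aut_\F(P))$, and so lies in $P$. Hence $M\le C_T(P\cap T)\le P$. It follows that $C_S(P\cap T)=C_T(P\cap T)\le P\cap T$, and so $P\in\Delta$.

By \cite{Ch}, there is a proper locality $(\mathcal L,\Delta,S)$ over $\F$. For $f\in\mathcal L$, let $S_f\in\Delta$ be the source of the conjugation map $c_f$. By Proposition \ref{p:theta}, the map $f\mapsto\theta(c_f|_{S_f\cap T})$ is a homomorphism of partial groups from $\mathcal L$ to $\Aut(M)$. Its kernel $\mathcal N$ is a partial normal subgroup, with $\mathcal N\ne\mathcal L$ and $\mathcal N\cap S=T\ne1$. By \cite[Theorem A]{CH}, there is an isomorphism from the poset of partial normal subgroups of $\mathcal L$ to that of normal subsystems of $\F$, which sends $\mathcal N$ to a subsystem over $\mathcal N\cap S$. So $\F$ is not simple. \end{proof}

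\section{$2$-Groups with $\mu(S)\le2^{10}$}\label{s:small}

A \emph{component} of $\F$ is a subnormal subsystem $\C=O^2(\C)$ such that $\C/Z(\C)$ is simple. The following proposition turns any classification of simple systems up to a given order into one up to the same value of $\mu$.

\begin{Prop}\label{p:mu}
Let $\C$ be a component of $\F$ over $T\le S$. Then either $\C/Z(\C)$ is the fusion system of a simple group of Lie type in odd characteristic, or $|T/Z(\C)|\le\mu(S)$.
\end{Prop}

\begin{proof} Set $Z_1=T\cap Z(S)$, and use bars for images modulo $Z(\C)$. If the first alternative fails, then by Theorem \ref{ThC}, $\bar Z_1$ is elementary abelian and lies in $[\bar T,\bar T]$. By Lemma \ref{l:transfer}, $Z(\C)\le[T,T]$. So $Z_1\le Z(S)\cap[S,S]$, and hence $|\bar Z_1|\le|\Omega_1(Z(S)\cap[S,S])|$. Also $|\bar T:\bar Z_1|\le|S:Z(S)|$. \end{proof}

We use the following results.

\begin{Thm}[{\cite[Theorem 1.1]{BGLB}}, extending {\cite[Theorem A]{AOV}}]\label{t:1024}
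A reduced, indecomposable fusion system over a nontrivial $2$-group of order at most $2^{10}$ is isomorphic to $\Sol(3)$ or is realized by a finite simple group.
\end{Thm}

\begin{Thm}[{\cite[Corollaries B and D, Theorem C]{BMOR}}]\label{t:BMOR}
A saturated fusion system is realizable if all its components are realizable, or if its reduction is realizable. Every realizable fusion system is tame.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{ThB}] Assume that $\mu(S)\le2^{10}$ and $\F$ is exotic. By Theorem \ref{t:BMOR}, some component $\C$ is exotic, and so is its reduction $\C/Z(\C)$. By Proposition \ref{p:mu} and Theorem \ref{t:1024}, $\C/Z(\C)\cong\Sol(3)$ and $\mu(S)=2^{10}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}] Since $\F$ is reduced, $S$ is nonabelian. So $|S:Z(S)|\le2^9$.

\smallskip\noindent\textbf{Case 1: $\F$ is realizable.} Then $\F$ is tame by Theorem \ref{t:BMOR}. Let $G$ be a group of least order which realizes $\F$. Since $\F$ is reduced, $O_2(G)=O_{2'}(G)=1$ and $O^2(G)=O^{2'}(G)=G$. So $G$ is perfect, and $F^*(G)=L_1\times\dots\times L_m$ with each $L_i$ nonabelian simple. The product of those $S\cap L_i$ which are abelian is strongly closed and abelian. It is therefore normal in $\F$ \cite[Corollary I.4.7(a)]{AKO}, and so is trivial. Hence $4^m\le|S:Z(S)|$, and $m\le4$. Since each $\Out(L_i)$ is solvable, so is $G/F^*(G)$. Thus $G=F^*(G)$, and $m=1$ since $\F$ is indecomposable.

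\smallskip\noindent\textbf{Case 2: $\F$ is exotic.} By Theorem \ref{ThB}, there is a component $\C$, over $T\le S$, with $\C/Z(\C)\cong\Sol(3)$. The center of $T/Z(\C)$ has index $2^9$, so $S=TZ(S)$. Distinct components lie over commuting nonabelian subgroups, and the product of all components is normal \cite[Theorem 6]{A1}. So $\C$ is the only component, and $\C\nsg\F$.

Each centric subgroup $P$ contains $Z(S)$, so $PT=S$. Each morphism between centric subgroups therefore induces an automorphism of the abelian group $S/T$. This automorphism is trivial for the elements of the groups $O^{2'}(\Aut_\F(P))$. By the description of $O^{2'}(\F)$ in \cite[Theorem I.7.7]{AKO}, it is trivial for all morphisms between centric subgroups in $O^{2'}(\F)=\F$. Hence $S=\foc(\F)\le T$. So $\C$ is a normal subsystem of odd index, and $\F=\C$. Finally $Z(\C)\le O_2(\F)=1$, and $\F\cong\Sol(3)$. \end{proof}

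\appendix

\section{Lemmas on groups and representations}

We start with three elementary lemmas used in Section \ref{s:four}.

\begin{Lem}\label{l:rigid}
Let $P$ be a finite $2$-group, and let $V\nsg P$ be abelian of exponent at most $4$, with $C_P(\Phi(V))=C_P(V)$. Then $V$ lies in every abelian subgroup of $P$ of largest order.
\end{Lem}

\begin{proof} Let $B$ be a counterexample with $|B\cap V|$ maximal. If $V$ does not normalize $B$, then Thompson's replacement theorem \cite[Theorem 8.2.5]{Go} gives an abelian subgroup $B^*$ of the same order which normalizes $B$, with $B^*\cap V>B\cap V$. Then $V\le B^*$, a contradiction. So $V$ normalizes $B$, and $[V,B,B]=1$.

For $v\in V$ and $g\in B$, it follows that $[v^2,g]=[v,g^2]$ and $[v^2,g^2]=[v^4,g]=1$. By the second equation, $g^2$ centralizes $\Phi(V)$ and hence $V$. By the first, the same holds for $g$. So $B$ centralizes $V$, and $V\le B$. \end{proof}

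\begin{Lem}\label{l:transv}
Let $G\le GL_n(2)$ with $O_2(G)=1$. If $t_1\ne t_2$ are transvections in $G$ with the same axis or the same center, then $t_1$, $t_2$ and $t_3=t_1t_2$ are conjugate in $G$.
\end{Lem}

\begin{proof} By duality we may assume that the axis is common. Two transvections generate $\Sigma_3$ if neither center lies in the other axis, and a $2$-group otherwise. By Baer's theorem \cite[Theorem 3.8.2]{Go}, $t_1$ generates $\Sigma_3$ with some conjugate $t$. The generators of the centers of $t_1,t_2,t_3$ add up to zero. So $t$ also generates $\Sigma_3$ with $t_2$ or with $t_3$. Thus $t_1$, and likewise each $t_i$, is conjugate to one of the other two. \end{proof}

\begin{Lem}\label{l:meta}
Let $\rho\ne1$ be an automorphism of odd order of a finite $2$-group $P=\gen{x}\gen{x}^\rho$, where $\gen{x}\nsg P$. If $I=\gen{x}\cap\gen{x}^\rho$ is nontrivial and $\rho$-invariant, then $P\cong Q_8$.
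\end{Lem}

\begin{proof} Since $\rho$ acts irreducibly on $P/\Phi(P)\cong C_2\times C_2$, we have $P=[P,\rho]$. As $\Aut(I)$ is an abelian $2$-group, both $\rho$ and $P$ centralize $I$. Also $[P,P]\le I$, with equality since $\rho$ has no nontrivial fixed points on $P/[P,P]$.

Let $2^j=|\gen{x}:I|$. The map $g\mapsto g^{2^j}$ induces a surjective $\rho$-invariant homomorphism $P\to I/I^{2^{j-1}}$. It is trivial since $P=[P,\rho]$, so $j=1$. Then $x^2$ is central, and $I=\gen{[x,x^\rho]}$ has order $2$. So $P$ is nonabelian of order $8$, and it has a nontrivial automorphism of odd order. \end{proof}

We now turn to modules over $\FF_2$, referring to \cite[Chapter 3]{Be} for vertices, sources and Green correspondence.

\begin{Thm}[Burry--Carlson, Puig; {\cite[Theorem 3.12.3]{Be}}]\label{t:BCP}
Let $Q$ be a $2$-subgroup of a finite group $G$, let $N_G(Q)\le G_1\le G$, and let $V$ be an indecomposable $\FF_2[G]$-module. If $V|_{G_1}$ has an indecomposable summand with vertex $Q$, then $V$ has vertex $Q$ and is the Green correspondent of that summand.
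\end{Thm}

We also use the Brauer quotients of a trivial source module $M$; see \cite{Br}. Each $2$-subgroup $P\le G$ permutes a basis $\B$ of $M$, which is unique up to isomorphism of $P$-sets. For $Q\le P$, the Brauer quotient $M(Q)$ is a module for $N_G(Q)/Q$ whose summands have trivial source, and the fixed set $\B^Q$ gives an $N_P(Q)$-invariant basis of it. If $M$ is indecomposable, then $\B^Q\ne\varnothing$ exactly when $Q$ lies in a vertex, and $M(Q)$ has a nonzero projective summand exactly when $Q$ is a vertex. In the latter case, $M(Q)$ is the Green correspondent of $M$.

\begin{Lem}\label{l:proj}
Let $P\in\Syl_2(G)$ be elementary abelian of order $2$ or $4$. Let $V$ be an $\FF_2[G]$-module with $V|_P\cong\FF_2[P]\oplus\FF_2^k$, where $P$ acts trivially on $\FF_2^k$. Then $V$ has a nonzero projective summand.
\end{Lem}

\begin{proof} We may assume that $V$ is indecomposable and faithful, and must show that $k=0$.

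\smallskip\noindent\textbf{Case 1: $O_{2'}(G)\ne1$.} By the odd order theorem, there is an abelian subgroup $1\ne K\nsg G$ of odd order. Then $C_V(K)=0$, and $G$ permutes the homogeneous components of $V|_K$ transitively. Each component is a vector space over the field generated by the image of $K$, and this field is larger than $\FF_2$. Let $G_0$ be the kernel of the permutation action. By the Frattini argument, $N_G(P\cap G_0)$ is transitive on the components.

Suppose that $P\le G_0$. It acts nontrivially on exactly one component, so there is only one, and $P$ acts semilinearly on $V$. It does not act linearly, since $\sum_{g\in P}g$ has rank $1$ over $\FF_2$. So some $t\in P$ induces a nontrivial field automorphism. Then $V$ is free over $\gen{t}$, and $k=0$.

Suppose that $P$ moves a component. The sum of the components in its $P$-orbit is induced from a proper subgroup of $P$, so it is isomorphic to $\FF_2[P]$. Hence $|P|=4$, the orbit has length $2$, and $P$ acts trivially on all other components. Then $P\cap G_0$ has order $2$ and acts nontrivially on exactly those two components. So there are no others, and $k=0$.

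\smallskip\noindent\textbf{Case 2: $O_{2'}(G)=1$.} By \cite{GW}, either $G=P$, or $G$ is an extension of $PSL_2(q)$, with $q\equiv\pm3\pmod 8$, by field automorphisms of odd order. In both cases $N_G(P)/P$ is abelian. The indecomposable summands of $\overline{\FF}_2\otimes V$ are Galois conjugate, and $P$ acts nontrivially on only one of them. So $V$ is absolutely indecomposable. If $k>0$, then $V$ has vertex $P$, and its Green correspondent is an absolutely irreducible $\FF_2[N_G(P)/P]$-module. That module is trivial, and hence so is $V$, a contradiction. \end{proof}

Say that a $2$-group acts \emph{thinly} on a module if it permutes a basis with exactly one nontrivial orbit, and induces on that orbit a regular elementary abelian group of order $2$ or $4$. An \emph{offender} on $M$ is an elementary abelian $2$-group $B$ with $|M:C_M(B)|\le|B:C_B(M)|$.

\begin{Lem}\label{l:perm}
Let $M$ be an indecomposable trivial source $\FF_2[G]$-module, let $P\in\Syl_2(G)$, and let $\B$ be a $P$-invariant basis.
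\begin{enuma}
\item Each offender $B\le P$ acts on $\B$ as a group generated by transpositions.
\item If $P$ fixes an element of $\B$, then no subgroup of $P$ acts thinly on $M$.
\item Let $J$ be weakly closed in $P$ with respect to $G$. If $J$ is generated by offenders and fixes an element of $\B$, then $J$ acts trivially on $M$.
\end{enuma}
\end{Lem}

\begin{proof} We may assume that $G$ acts faithfully. If $B$ has orbits of lengths $n_i$ on $\B$, then $|B|\le\prod n_i\le\prod2^{n_i-1}=|M:C_M(B)|$. For an offender these are equalities, and (a) follows.

Now suppose that some $R\le P$ acts thinly. We claim that
\begin{equation}\label{e:vertex}
\text{$N_G(Q)\sm Q$ contains a conjugate of an element of $R$, for some vertex $Q$.}
\end{equation}
Choose a $2$-subgroup $Q$ of largest order such that some subgroup $R_1$ of a conjugate of $R$ normalizes $Q$ and acts thinly on $M(Q)$. Let $R_1\le P_1\in\Syl_2(N_G(Q))$. Fix a $P_1$-invariant basis of $M(Q)$, let $O$ be the nontrivial orbit of $R_1$, and let $Q_1\ge Q$ be the stabilizer in $P_1$ of a point $e\in O$.

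For $g\in Q_1$, the $2$-group $\gen{R_1,R_1^g}$ is transitive on $O\cup O^g$, which has fewer than $2|O|$ elements. So $O^g=O$. Hence $Q_1$ fixes two or four points of $O$, and $N_{R_1}(Q_1)$ permutes these transitively. Thus $N_{R_1}(Q_1)$ acts thinly on $M(Q_1)$, and $Q_1=Q$ by maximality. So $P_1/Q$ acts regularly on the orbit of $e$. Since $R_1$ moves only the points of $O$, this orbit is $O$, and $P_1=R_1Q$. By Lemma \ref{l:proj}, $M(Q)$ has a nonzero projective summand. So $Q$ is a vertex, which proves \eqref{e:vertex}.

In (b), the vertices are Sylow $2$-subgroups, so \eqref{e:vertex} is impossible.

In (c), suppose $J\ne1$. By (a), $J$ is generated by transpositions; let $t$ be one of them. By \eqref{e:vertex} with $R=\gen{t}$, there are a vertex $Q$ and a conjugate $t'\notin Q$ of $t$ such that $Q\gen{t'}\le P$. The vertex $Q$ contains a conjugate of $J$, so $J\le Q$. Transpositions in a $2$-group commute, so $t$ and $t'$ both centralize $J$. Since $J$ is weakly closed, Sylow's theorem in $C_G(t')$ shows that they are conjugate in $N_G(J)$. Thus $t'\in J\le Q$, a contradiction. \end{proof}

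\end{document}
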